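# Bounded groups modulo the compact operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a bounded group of operators on a Hilbert space. We first study commutators in groups of compact perturbations of the identity. We then prove that $G$ is similar to a unitary group as soon as its image in the Calkin algebra is amenable. Without any hypothesis, $G$ splits into a part similar to a unitary group and a part which embeds in the Calkin algebra. In particular, a single non-trivial compact perturbation of the identity in an irreducible bounded group forces the whole group to be unitarizable.

## I. Introduction and preliminaries

Throughout, $H$ is a complex Hilbert space, not necessarily separable. We write $\mathcal F(H)\subset\mathcal K(H)\subset B(H)$ for the finite rank, compact and bounded operators, and $\pi$ for the quotient map onto the Calkin algebra $B(H)/\mathcal K(H)$. The bracket $[X,Y]$ always means $XY-YX$. A group $G$ of invertible operators is *bounded* if $c(G)=\sup_{g\in G}\|g\|$ is finite. It is *unitarizable* if $AGA^{-1}$ consists of unitaries for some invertible $A$.

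Sz.-Nagy [Nag] showed that bounded cyclic groups are unitarizable, and his theorem has been extended along two main lines. The first restricts the group. Amenability is sufficient by Day [Day] and Dixmier [Dix], and by the recent preprint [OAI] no weaker assumption on an abstract discrete group will do. The second restricts the operators. Vasilescu and Zsidó [VaZs] unitarized every bounded group in a finite von Neumann algebra. In the same algebras, Cassier and Fack [CaFa] treated power bounded operators of class $C_{1\cdot}$, and Cassier [Cas] treated commuting families controlled by a gauge.

In $B(H)$, the closest results we know concern groups preserving a form with finitely many negative squares [OST], and groups satisfying a uniform bound in a Schatten class, such as $\sup_g\|g-I\|_2<\infty$ ([MiSc], [Mig]). Ferenczi and Rosendal [FeRo] studied the decompositions of Banach spaces induced by bounded groups of finite rank perturbations of the identity.

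This paper joins the two lines: amenability is needed only modulo the compact operators (Theorem 3.2). We also obtain a splitting theorem for all bounded groups (Theorem 3.3). The essential case is $G\subset I+\mathcal K(H)$. Such a group need not be amenable, and the singular values of $g-I$ may decrease too slowly for a trace to be used. We therefore produce finite rank perturbations of the identity, in an ultrapower, from iterated commutators.

For $g\in G$ put $\phi_g(X)=g^*Xg$, so that $\phi_h\phi_g=\phi_{gh}$.

**Definition 1.1.** Let $G$ be a bounded group in a von Neumann algebra $M$; by default $M=B(H)$. A *$G$-stable set* is a non-empty w\*-compact convex set of positive invertible elements of $M$ which is preserved by every $\phi_g$. We say that $G$ has *property* (F) if every $G$-stable set contains a point fixed by all the $\phi_g$.

The w\*-closed convex hull $\mathcal C(G)$ of $\{g^*g:g\in G\}$ is $G$-stable, and its elements lie between $c(G)^{-2}I$ and $c(G)^2I$. We call $G$ *minimal* if $\mathcal C(G)$ has no proper $G$-stable subset.

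Let $P$ be positive and invertible, and put $A=P^{1/2}$. The map $X\mapsto A^{-1}XA^{-1}$ sends $P$ to $I$ and intertwines $\phi_g$ with $\phi_{AgA^{-1}}$. Thus $P$ is fixed exactly when $AGA^{-1}$ is unitary. By Zorn's lemma every $G$-stable set contains a minimal one. If $P$ belongs to a minimal one, then the group $AGA^{-1}$ is minimal.

The following standard facts will be used repeatedly.

**Proposition 1.2.** *Let $G$ be a bounded group and $N$ a normal subgroup.*

(i) *If every finitely generated subgroup of $G$ has* (F), *so does $G$.*

(ii) *If $N$ has* (F) *and $G/N$ is amenable as a discrete group, then $G$ has* (F). *In particular, abelian bounded groups have* (F).

(iii) *If $G$ is minimal and $N$ has* (F), *then $N$ consists of unitaries.*

(iv) *If $G$ is minimal and a subspace $L$ reduces $G$, then $G|L$ is minimal.*

**Proof.** (i) follows from compactness.

In a $G$-stable set, the points fixed by $N$ form a compact convex set, which $G$ preserves by normality. This set is non-empty if $N$ has (F). Day's fixed point theorem [Day2], applied to $G/N$, gives (ii). If $G$ is minimal, the points of $\mathcal C(G)$ fixed by $N$ must fill $\mathcal C(G)$. They then include $I$, which gives (iii).

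For (iv), restriction is a continuous, affine, equivariant map of $\mathcal C(G)$ onto $\mathcal C(G|L)$. The inverse image of a proper stable subset would be a proper stable subset. Q.E.D.

## II. Perturbations of the identity

We begin with the perturbations which a trace can measure. If $\tau$ is a faithful normal semifinite trace on $M$ and $1\le p<\infty$, let $J_p$ be the ideal $\{X\in M:\tau(|X|^p)<\infty\}$. No uniform bound in $L^p$ is assumed below. For a finite trace we have $J_p=M$, and we recover the theorem of [VaZs] for such algebras.

**Proposition 2.1.** *A bounded group $G\subset M$ whose image in $M/J_p$ is amenable has* (F) *in $M$.*

**Proof.** If $q\ge2$ and $g,h\in G\cap(I+J_q)$, Hölder's inequality gives
$$ghg^{-1}h^{-1}-I=[g-I,h-I]\,g^{-1}h^{-1}\in J_{q/2}.$$
Since $J_q$ increases with $q$, some term of the derived series of $G\cap(I+J_p)$ lies in $I+J_2$. By Proposition 1.2 (i) and (ii), we may assume that $G\subset I+J_2$ and that $G$ is generated by $s_1,\dots,s_r$.

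Let $\mathcal C$ be $G$-stable. By the Markov–Kakutani theorem, the affine map $\frac1{2r}\sum_i(\phi_{s_i}+\phi_{s_i^{-1}})$ fixes some $P\in\mathcal C$. After a similarity in $M$ we may assume $P=I$. Put $h_i=s_i^*s_i$ and $b_i=s_i^{-1}-I\in J_2$. Since
$$h_i^{-1}-(s_i^{-1})^*s_i^{-1}=b_ib_i^*-b_i^*b_i,$$
the fixed point equation becomes
$$\sum_i(h_i+h_i^{-1}-2I)+\sum_ib_i^*b_i=\sum_ib_ib_i^*.$$
The last two sums have the same finite trace, and each $h_i+h_i^{-1}-2I$ is positive. By faithfulness these operators vanish. Hence $h_i=I$ for every $i$, and $P$ is fixed by $G$. Q.E.D.

The next result passes from a normal subgroup to the whole group, in the manner of Clifford theory.

**Proposition 2.2.** *Let $\Gamma$ be a bounded group on $H$, and let $N\subset I+\mathcal K(H)$ be a normal subgroup consisting of unitaries. Let $L$ be the closed span of the spaces $(n-I)H$, $n\in N$. Then $L^\perp$ is the space of $N$-fixed vectors, and $L$ reduces $\Gamma$. Moreover:*

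(i) *the group $\Gamma|L$ fixes an operator $P\in B(L)$ with $c(\Gamma)^{-2}I\le P\le c(\Gamma)^2I$;*

(ii) *if $G$ is a subgroup of $\Gamma$ contained in $I+\mathcal K(H)$, there is $P\in\mathcal C(G)$ such that $g^*Pg-P$ vanishes on $L$ for every $g\in G$.*

**Proof.** The description of $L^\perp$ holds because $N$ is unitary. Both $L$ and $L^\perp$ are $\Gamma$-invariant by normality. As restriction maps $\mathcal C(G)$ onto $\mathcal C(G|L)$, we may assume $L=H$.

The operators $n-I$ generate a non-degenerate C\*-algebra of compact operators. Such an algebra is a direct sum of algebras $\mathcal K(H_j)$, each acting with finite multiplicity [Arv, §1.4]. Its commutant $B=N'$ therefore has the form $\prod_jB_j$, where $H=\bigoplus_jL_j$ and each $B_j\subset B(L_j)$ is isomorphic to a full matrix algebra.

Let $g\in\Gamma$. Since $gBg^{-1}=B$, conjugation by $g$ permutes the minimal central idempotents of $B$. Thus $g$ permutes the spaces $L_j$. For $n\in N$ the operator $gng^{-1}$ is unitary, whence $n^*g^*gn=g^*g$ and $g^*g\in B$. Consequently $\phi_g(X)=(g^*g)(g^{-1}Xg)$ belongs to $B$ whenever $X$ does. If $gL_i=L_j$, then $\phi_g$ maps $B_j$ onto $B_i$.

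(i) Choose an index $j$ in each $\Gamma$-orbit. Its stabilizer acts on the finite-dimensional space $B_j$ as a bounded group of linear maps, whose closure is a compact group. Averaging the unit of $B_j$ over this compact group gives a fixed point $P_j$.

For $i$ in the orbit of $j$, choose $g$ with $gL_i=L_j$ and put $P_i=\phi_g(P_j)$. This does not depend on the choice of $g$. It lies in the closed convex hull of $\{h^*h|L_i:h\in\Gamma\}$. Hence $P=\bigoplus_iP_i$ is fixed and satisfies the required bounds.

(ii) If $gL_j\ne L_j$, then $\|(g-I)\xi\|\ge\|\xi\|$ for $\xi\in L_j$. For $g\in G$ the operator $g-I$ is compact, so $g$ moves only finitely many indices. A finitely generated subgroup $G_0$ of $G$ thus has finite orbits on the indices.

For each such orbit $O$, put $B_O=\bigoplus_{j\in O}B_j$. The closure of $\{\phi_g:g\in G_0\}$ in $\prod_OGL(B_O)$ is a compact group. On bounded subsets of $B$, the w\*-topology is the product topology. Averaging $I$ over the compact group therefore gives a point of $\mathcal C(G)$ fixed by $G_0$. By compactness of $\mathcal C(G)$, one point serves for all $G_0$. Q.E.D.

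For the rest of this section, $G$ is a bounded group contained in $I+\mathcal K(H)$. Let $|X|$ now denote the operator norm associated with the equivalent norm $\xi\mapsto\sup_{g\in G}\|g\xi\|$. It is submultiplicative, and
$$|gXh|=|X|\qquad(g,h\in G).$$

Each $t\in G$ is similar to a unitary operator by Sz.-Nagy's theorem. For $\lambda\in\Lambda=\sigma(t)\setminus\{1\}$, let $E_\lambda$ be the Riesz idempotent of $t$ at $\lambda$. The spectral theorem for compact normal operators gives the following facts.

- The set $\Lambda$ is countable, lies on the unit circle and can accumulate only at $1$. Each $E_\lambda$ has finite rank, and $t-I=\sum_\lambda(\lambda-1)E_\lambda$ in norm.
- We have $|E_\lambda|\le1$, since $E_\lambda$ is the limit of the Cesàro means of the powers of $\bar\lambda t$.
- If $X$ is compact, then $XE_\lambda$ and $E_\lambda X$ tend to $0$ in norm as $\lambda\to1$.
- There are integers $n_k\ge1$ with $\lambda^{n_k}\to1$ for all $\lambda\in\Lambda$, by recurrence in the compact group $\mathbb T^\Lambda$. Then $t^{n_k}$ and its adjoint tend strongly to $I$, so $[X,t^{n_k}]\to0$ in norm for compact $X$.

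Any two idempotents $E,E'$ satisfy
$$(E-E')-(E-E')^3=[E,E'](E+E'-I).$$
It follows that
$$|E-E'|\le4\,|[E,E']|\quad\text{whenever } |E|,|E'|\le1\text{ and }|E-E'|\le\tfrac12.\tag{1}$$

**Lemma 2.3.** *Let $t,u\in G$. Then $utu^{-1}t^{-1}\in I+\mathcal F(H)$ in each of the following cases:*

(i) *$t$ commutes with $utu^{-1}$;*

(ii) *$u$ commutes with $t^n$ for some $n\ge1$.*

**Proof.** It suffices to show that $uE_\lambda u^{-1}=E_\lambda$ for all but finitely many $\lambda$, since $utu^{-1}-t$ then has finite rank.

(i) The idempotents $E_\lambda$ and $uE_\lambda u^{-1}$ commute. Their distance is $|[u-I,E_\lambda]|$, which tends to $0$ as $\lambda\to1$. Now apply (1).

(ii) The map $z\mapsto z^n$ is injective on an arc around $1$, and only finitely many points of $\sigma(t)$ lie outside this arc. For all but finitely many $\lambda\in\Lambda$, the only solution of $\mu^n=\lambda^n$ in $\sigma(t)$ is therefore $\mu=\lambda$. For these $\lambda$, the operator $E_\lambda$ is a Riesz idempotent of $t^n$, so it commutes with $u$. Q.E.D.

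Commutators of elements near the identity are nearer still to the identity. This is the principle of the Bieberbach–Frobenius proof of Jordan's theorem [Fro]. We also need a lower bound, showing that they cannot shrink faster than exponentially. The conclusion is modelled on Wojtyński's observation [Woj] that the non-zero spectrum of the adjoint action yields finite rank elements in Lie algebras of compact operators.

**Lemma 2.4.** *Let $t,x\in G$ satisfy $|t-I|\le\frac14$, $|x-I|\le\frac14$ and $tx\ne xt$. Then there are a finite sum $E$ of the idempotents $E_\lambda$ of $t$ and elements $y_k\in G\setminus\{I\}$ such that*
$$|y_k-I|\to0,\qquad\frac{|(I-E)(y_k-I)(I-E)|}{|y_k-I|}\to0 .$$

**Proof.** Define $x_0=x$ and $x_{m+1}=tx_mt^{-1}x_m^{-1}$. Put $X_m=x_m-I$ and $a_m=|X_m|$. Then
$$a_{m+1}=|[t-I,X_m]|\le a_m/2.\tag{2}$$

For the lower bound, choose $\lambda$ with $[x,E_\lambda]\ne0$. Set
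$$t_m=x_mtx_m^{-1},\qquad E^{(m)}=x_mE_\lambda x_m^{-1},\qquad b_m=|E^{(m)}-E_\lambda|=|[x_m,E_\lambda]|.$$
Thus $b_0>0$ and $b_m\le2a_m\le\frac12$. Since $x_{m+1}=tt_m^{-1}$ and $t$ commutes with $E_\lambda$, we have
$$b_{m+1}=|[t_m^{-1},E_\lambda]|=|[t_m,E_\lambda]|.$$
Let $\gamma$ be a small circle separating $\lambda$ from the rest of $\sigma(t)$. As $E^{(m)}$ is the Riesz idempotent of $t_m$ at $\lambda$,
$$[E^{(m)},E_\lambda]=\frac1{2\pi i}\int_\gamma(z-t_m)^{-1}[t_m,E_\lambda](z-t_m)^{-1}\,dz .$$
Now $|(z-t_m)^{-1}|=|(z-t)^{-1}|$. Hence $|[E^{(m)},E_\lambda]|\le Cb_{m+1}$, with $C$ independent of $m$. By (1), $b_m\le4Cb_{m+1}$, and so
$$a_m\ge\tfrac12\,b_0(4C)^{-m}.\tag{3}$$
From (2) and (3), the number $\rho=\limsup_m a_m^{1/m}$ satisfies $0<\rho\le\frac12$.

Now that $\rho$ is known, choose a finite sum $E$ of the $E_\lambda$ such that $F=I-E$ satisfies $|(t-I)F|\le\rho/4$. The relation $x_{m+1}x_m=tx_mt^{-1}$ can be written
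$$X_{m+1}=[t,X_m]\,t^{-1}-X_{m+1}X_m .$$
Put $Y_m=FX_mF$. Since $F$ commutes with $t$,
$$Y_{m+1}=[(t-I)F,\,Y_m]\,t^{-1}-FX_{m+1}X_mF,$$
and therefore
$$|Y_{m+1}|\le\frac\rho2\,|Y_m|+|F|^2a_m^2 .$$
Iteration gives
$$\limsup_m|Y_m|^{1/m}\le\max(\rho/2,\rho^2)=\rho/2 .$$
Take $y_k=x_{m_k}$, where $m_k\to\infty$ and $a_{m_k}^{1/m_k}\to\rho$. Then $|Y_{m_k}|/a_{m_k}\to0$, as required. Q.E.D.

The normalized operators $(y_k-I)/|y_k-I|$ need not converge, so we pass to an ultrapower. Fix a free ultrafilter $\omega$ on $\mathbb N$, and let $\widehat H\supset H$ be the Hilbert space ultrapower. A bounded sequence $(T_k)$ in $B(H)$ defines an operator on $\widehat H$ of norm $\lim_\omega\|T_k\|$. Its compression to $H$ is the w\*-limit of the $T_k$ along $\omega$. For compact $T$, the constant sequence defines $T\oplus0$ on $H\oplus H^\perp$.

Sequences of elements of $G$ form a bounded group $\widehat G$ on $\widehat H$. It contains the copy $\{g\oplus I:g\in G\}$ of $G$.

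**Theorem 2.5.** *Let $G\subset I+\mathcal K(H)$ be a bounded non-abelian group. Then there are $t\in G$ and $\xi\in(t-I)H$ such that some element of $\widehat G\cap(I+\mathcal F(\widehat H))$ does not fix $\xi$.*

**Proof.** Suppose first that $G$ contains $t=I+Z$, where $Z\ne0$ has finite rank. Then $Z^2\ne0$, for otherwise $t^n=I+nZ$ would be unbounded. So $t\oplus I$ moves a vector of $ZH$. We may therefore assume
$$G\cap(I+\mathcal F(H))=\{I\}.\tag{4}$$

We claim that the conjugation invariant set $V=\{g\in G:|g-I|\le\frac14\}$ contains two non-commuting elements. Suppose not. Each element of $V$ then commutes with all its conjugates, so it is central by Lemma 2.3 (i) and (4).

Let $t,u\in G$. For a suitable $n\ge1$,
$$|ut^nu^{-1}t^{-n}-I|=|[u-I,t^n]|\le\tfrac14 .$$
Thus $ut^nu^{-1}t^{-n}$ is central, and $ut^nu^{-1}$ commutes with $t^n$. By Lemma 2.3 (i) and (4), $u$ commutes with $t^n$. By Lemma 2.3 (ii) and (4), $u$ commutes with $t$. Hence $G$ is abelian, and this contradiction proves the claim.

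Apply Lemma 2.4 to non-commuting $t,x\in V$. Put $\varepsilon_k=|y_k-I|$ and $Z_k=(y_k-I)/\varepsilon_k$. The sequence $(Z_k)$ defines a non-zero operator $Z$ on $\widehat H$. With $\widehat E=E\oplus0$ we have $(I-\widehat E)Z(I-\widehat E)=0$, so
$$Z=\widehat EZ+(I-\widehat E)Z\widehat E$$
has finite rank.

For $s>0$ take $n_k=\lfloor s/\varepsilon_k\rfloor$. Then $n_k\log y_k-sZ_k\to0$ in norm, whence $y_k^{n_k}-e^{sZ_k}\to0$. Therefore
$$e^{sZ}\in\widehat G\cap(I+\mathcal F(\widehat H))\qquad(s>0).$$

If $Z\widehat E$ were zero, we would have $Z=\widehat EZ$ and $Z^2=0$. Then $e^{sZ}=I+sZ$ would be unbounded in $s$. So $Z\xi\ne0$ for some $\xi\in EH\subset(t-I)H$, and $e^{sZ}\xi\ne\xi$ for small $s>0$. Q.E.D.

## III. Similarity

**Proposition 3.1.** *Every bounded group $G\subset I+\mathcal K(H)$ has property* (F).

**Proof.** Given a $G$-stable set, pass to a minimal stable subset and move one of its points to $I$ by a similarity. It thus suffices to show that a minimal group $G\subset I+\mathcal K(H)$ is unitary.

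Let
$$U=\{\xi\in H:g^*g\xi=\xi\text{ for all }g\in G\}.$$
For $\xi\in U$ and $g,h\in G$ we have $(h^*)^{-1}\xi=h\xi$ and
$$g^*gh\xi=(h^*)^{-1}(gh)^*(gh)\xi=h\xi .$$
Hence $U$ reduces $G$.

Suppose that $U\ne H$. By Proposition 1.2 (iv) we may restrict to $U^\perp$, and so assume $U=\{0\}$ and $H\ne\{0\}$. By Proposition 1.2 (ii) and (iii), $G$ is not abelian.

The group $N=\widehat G\cap(I+\mathcal F(\widehat H))$ is normal in $\widehat G$. By Theorem 2.5, some vector $\xi=(t-I)\eta$, with $t\in G$ and $\eta\in H$, is not fixed by $N$. Proposition 2.1, with $M=B(\widehat H)$ and $p=2$, gives $P_0\in\mathcal C(\widehat G)$ fixed by $N$.

Give $\widehat H$ the inner product $\langle P_0\,\cdot,\cdot\rangle$, for which $N$ is unitary. Apply Proposition 2.2 to $\Gamma=\widehat G$ and to its subgroup formed by the operators $\widehat g=g\oplus I$, $g\in G$. Let $Q$ be the projection onto $L$ along the space of $N$-fixed vectors. It commutes with $\widehat G$, and $Q\xi\ne0$. In terms of the original inner product, part (ii) provides $P_1$ in the closed convex hull of $\{\widehat g^{\,*}P_0\widehat g:g\in G\}$ such that
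$$(\widehat g^{\,*}P_1\widehat g-P_1)Q=0\qquad(g\in G).\tag{5}$$
In particular, $P_1\in\mathcal C(\widehat G)$.

The non-zero vector $\zeta=Q\xi=(\widehat t-I)Q\eta$ belongs to $H$, because the range of $\widehat t-I$ lies in $H$. Compression to $H$ maps $\mathcal C(\widehat G)$ into $\mathcal C(G)$, and $H$ reduces every $\widehat g$. By (5), the compression of $P_1$ belongs to
$$\mathcal D=\{P\in\mathcal C(G):\phi_g(P)\zeta=P\zeta\text{ for all }g\in G\}.$$
So $\mathcal D$ is non-empty, compact and convex. It is $G$-stable, since $\phi_g\phi_h(P)\zeta=P\zeta=\phi_h(P)\zeta$ for $P\in\mathcal D$. Minimality gives $I\in\mathcal D$. This means that $\zeta\in U$, a contradiction. Q.E.D.

**Theorem 3.2.** *Let $G$ be a bounded group on $H$ whose image $\pi(G)$ in the Calkin algebra is amenable as a discrete group. Then the von Neumann algebra generated by $G$ contains an operator $A$ with*
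$$c(G)^{-1}I\le A\le c(G)I$$
*such that $AgA^{-1}$ is unitary for every $g\in G$.*

**Proof.** The kernel of $\pi$ on $G$ is $G\cap(I+\mathcal K(H))$, which has (F) by Proposition 3.1. By Proposition 1.2 (ii), $G$ fixes some $P\in\mathcal C(G)$. Take $A=P^{1/2}$. Q.E.D.

The bounds are those of Sz.-Nagy's theorem. The hypothesis holds whenever the elements of $G$ commute modulo the compact operators. For example, it holds for every bounded group in the Toeplitz algebra, or in the C\*-algebra generated by an essentially normal operator.

We now drop every assumption on $G$ other than boundedness.

**Theorem 3.3.** *Let $G$ be any bounded group on $H$. Then $H$ is the topological direct sum of two closed $G$-invariant subspaces $H_1$ and $H_0$ such that:*

(i) *$G|H_1$ is unitarizable;*

(ii) *no two distinct operators in $G|H_0$ differ by a compact operator.*

**Proof.** The statement is invariant under similarity, so we may assume that $G$ is minimal. Call a reducing subspace $L$ *good* if $G|L$ fixes an operator lying between $c(G)^{-2}I$ and $c(G)^2I$. Choose a maximal family of mutually orthogonal non-zero good subspaces, and let $H_1$ be their orthogonal sum. The direct sum of the fixed operators shows that $H_1$ is good, which proves (i).

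Put $H_0=H_1^\perp$, $\Gamma=G|H_0$ and $N=\Gamma\cap(I+\mathcal K(H_0))$. The group $\Gamma$ is minimal by Proposition 1.2 (iv). Its normal subgroup $N$ is unitary by Propositions 3.1 and 1.2 (iii). By Proposition 2.2 (i), the closed span of the spaces $(n-I)H_0$, $n\in N$, is good. Maximality forces it to be zero. Thus $N=\{I\}$, which is (ii). Q.E.D.

As in Lomonosov's invariant subspace theorem, one compact operator is now enough to control a whole family.

**Corollary 3.4.** *Let $G$ be a bounded group which commutes with no bounded idempotent other than $0$ and $I$; for instance, let $G$ have no non-trivial closed invariant subspace. If $G$ contains a non-scalar operator $\lambda I+X$ with $X$ compact, then $G$ is unitarizable.*

**Proof.** The finite-dimensional case is covered by Theorem 3.2. Otherwise $|\lambda|=1$, because the powers $\lambda^n$, $n\in\mathbb Z$, are bounded. The bounded group $\mathbb TG$ contains $I+\bar\lambda X\ne I$, so in its decomposition from Theorem 3.3 we have $H_0\ne H$. The idempotent onto $H_0$ along $H_1$ commutes with $G$ and must be zero. Hence $H_1=H$. Q.E.D.

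Finally, we obtain a counterpart in $B(H)$ of the similarity theorems of [CaFa] and [Cas], with no commutativity assumption. An operator $T$ is of class $C_{1\cdot}$ if $T^n\xi\not\to0$ for every $\xi\ne0$.

**Corollary 3.5.** *Let $\mathcal S\subset\mathbb CI+\mathcal K(H)$ be a bounded semigroup whose elements are of class $C_{1\cdot}$. Then there is an invertible operator $A$ such that $ATA^{-1}$ is unitary for every $T\in\mathcal S$.*

**Proof.** We use the following consequence of the Jacobs–de Leeuw–Glicksberg decomposition [LeGl] and the Arendt–Batty theorem [ArBa]. If $T$ is power bounded on $H$ and $\sigma(T)\cap\mathbb T$ is countable, then $H$ is the direct sum of $\{\xi:T^n\xi\to0\}$ and the closed span of the eigenvectors of $T$ with unimodular eigenvalues.

Each $T\in\mathcal S$ has countable spectrum and is of class $C_{1\cdot}$, so these eigenvectors span $H$. Choose $n_k\to\infty$ with $\lambda^{n_k}\to1$ for all the corresponding eigenvalues $\lambda$. Then $T^{n_k-1}$ converges strongly to an inverse of $T$.

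The strong closure of $\mathcal S$ is a bounded semigroup, and it therefore contains the group generated by $\mathcal S$. The image of this group in the Calkin algebra consists of scalars. Theorem 3.2 applies. Q.E.D.

**Remarks 3.6.**

**1.** As a condition on the abstract group $\pi(G)$, amenability cannot be weakened. By [OAI], every non-amenable discrete group $\Gamma$ has a bounded representation $\theta$ which is not unitarizable. Take an infinite multiple of the direct sum of $\theta$ and the regular representation. Its range is not unitarizable, and its image in the Calkin algebra is isomorphic to $\Gamma$. The result of [OAI] is not used in our proofs.

**2.** It is not enough that $\pi(G)$ consist of unitaries. The representations of free groups constructed by Pytlik and Szwarc [PySz] include non-unitarizable bounded ones which differ from the regular representation by finite rank operators.

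**3.** In a general semifinite von Neumann algebra, Proposition 2.1 gives the analogue of Theorem 3.2 modulo each ideal $J_p$. We have not proved it modulo the norm closure of these ideals. The proof of Lemma 2.4 uses isolated eigenvalues, which need not exist in a factor of type $\mathrm{II}_\infty$.
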